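\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[small,compact]{titlesec}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\finclaim}{\hfill $\bullet$\medskip}
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cT}{{\cal T}}
\newcommand{\TOUR}{\mathit{TOUR}}
\newcommand{\MAP}{\mathit{MAP}}

\begin{document}

\title{{\bf Anonymous Meeting in Almost Optimal Time,\\ in Silence and with Logarithmic Memory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown number of identical deterministic agents, woken up by an adversary at different nodes of an anonymous network, must come together at one node. Dieudonn\'e and Pelc characterized the initial configurations for which this is possible. Given a bound $N$ on the size of the network, they gathered all such configurations, with detection, in time polynomial in $N$. Their agents exchange entire histories, which may have exponential size.

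We show that the same configurations can be gathered with detection in $O(N^4\log^6N)$ rounds, by agents that have $O(\log N)$ bits of memory, send no messages, and sense nothing about each other except whether they are alone at their node. The time is optimal up to a polylogarithmic factor and the memory up to a constant factor, even in comparison with agents that communicate freely. If no bound is known, we show that such weak agents cannot gather all gatherable configurations, while the agents of the original model can do it in $O(n^4\log^6n)$ rounds, where $n$ is the size of the network. This is again almost optimal. Our main tool is the fact that a Metropolis walk of length $O(N^2\log^3N)$ tells apart any two nodes with different views, with constant probability.

\vspace{2ex}
\noindent {\bf Keywords:} gathering, anonymous mobile agent, deterministic algorithm, view, random walk.
\end{abstract}

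\section{Introduction}

\noindent{\bf The background.}
Gathering is the task of bringing mobile agents, scattered in a network, to a common node. If neither the nodes nor the agents have names, a deterministic algorithm can rely only on asymmetries of the network and of the placement of the agents. Dieudonn\'e and Pelc \cite{DP} determined exactly when these asymmetries suffice, and showed that polynomial time is then enough. We determine how much time is really needed, up to logarithmic factors. For networks with a known bound on the size, we also show that this time can be achieved with the least possible memory and without messages.

\head{The model and the problem.}
We use the model of \cite{DP}. The network is a simple connected undirected graph with node set $V$ and {\em size} $n=|V|$. Nodes have no labels and cannot be marked. The edges at a node $v$ of degree $d(v)$ carry port numbers $0,\dots,d(v)-1$. At least two identical agents are placed at distinct nodes, called their {\em homes}. They know neither the graph nor their number. An agent is dormant until the adversary wakes it up or another agent comes to its home. In each later round it stays put or makes a {\em move} through a port. It sees the degree of its node and, after a move, the port of entry. Agents crossing inside an edge do not notice each other. Local computation is free, and time is counted from the first wake-up.

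We distinguish two kinds of agents. {\em Talking} agents, those of \cite{DP}, can exchange any information when they share a node. A {\em silent} agent gets only one bit at the end of each round, which says whether it is alone at its node. An agent has $b$ bits of memory if it is an automaton with at most $2^b$ states. When a bound $N\ge n$ is known, this automaton may depend on $N$.

A configuration is {\em gatherable} if some deterministic algorithm, possibly designed for it alone, brings all agents to one node under every wake-up schedule. We seek a single algorithm under which, from every gatherable configuration, all agents eventually stay forever at one node. Gathering is {\em with detection} if, in addition, all agents declare in a common round, when they are together, that it is over.

\head{Our results.}
Suppose first that a bound $N$ is known. The algorithm of \cite{DP} gathers with detection using talking agents whose memories can be exponentially large. Its time bound is a polynomial of unspecified degree. One of its terms is $N$ times the duration of an exploration, and this term is $\Omega(N^5)$ whichever exploration procedure is used. We gather the same configurations, with detection, in time $O(N^4\log^6N)$, using silent agents with $O(\log N)$ bits of memory (Theorem \ref{main}). Time $\Omega(N^4)$ and memory $\Omega(\log N)$ are necessary even for talking agents.

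If no bound is known, detection is impossible \cite{DP}. We show that silent agents then cannot even gather without detection (Theorem \ref{no}). For talking agents we obtain time $O(n^4\log^6n)$ (Theorem \ref{second}), whereas the bound given by the analysis in \cite{DP} has degree at least 12. Thus the exponent of anonymous gathering is 4 in both scenarios. We are not aware of earlier upper bounds with this exponent even for two anonymous agents.

The main difficulty is that agents must not only explore the graph but also discover that their positions differ. Two agents following the same instructions perform a single walk on the set of {\em pairs} of nodes, and the general hitting time bounds for this set are too weak for our purpose. Lemma \ref{dist} shows that telling two nodes apart is nevertheless almost as fast as hitting one node. A second difficulty is that a silent agent cannot tell a waiting agent, which serves as a landmark, from agents that are merely passing by.

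Two limitations should be stated. A factor $\log^6N$ remains between the time bounds. Moreover, our algorithms use tables of size polynomial in $N$ whose existence is proved by the probabilistic method. These tables depend only on $N$, can be found by exhaustive search, and are part of the transition function of the automaton. We do not know how to construct them efficiently.

\head{Related work.}
Deterministic gathering is surveyed in \cite{Pe}. For {\em two} anonymous agents, Czyzowicz, Kosowski and Pelc \cite{CKP} proved that the optimal memory is $\Theta(\log n)$ bits. For agents with {\em distinct labels}, Ta-Shma and Zwick \cite{TZ} achieved rendezvous in time $\widetilde O(n^5b)$, where $b$ is the length of the shortest label. Recently Pattanayak \cite{Pat} improved this to $O(n^4\log n+n^2b)$, also for gathering of labeled talking agents, and proved a lower bound $\Omega(n^4)$ that holds even for simultaneous start. His algorithm also relies on exhaustive search. Large labeled teams can gather faster \cite{MMM}. Bouchard, Dieudonn\'e and Pelc \cite{BDP} gathered labeled agents that cannot talk but see the exact number of agents at their node, in polynomial time when $N$ is known. Like them, we let agents signal by moving. The algorithms of \cite{BDP,MMM,Pat,TZ} use the labels to break symmetry, and hence do not apply to our problem.

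Several of our tools are borrowed. The quadratic hitting time of Metropolis walks is due to Nonaka et al.\ \cite{NOSY}. Fixing random choices by a union bound over all graphs goes back to Aleliunas et al.\ \cite{AKLLR}, and exploration in time $\widetilde O(N^4)$ is known \cite{Ko,Pat}. The argument for the time lower bound is that of Borodin, Ruzzo and Tompa \cite{BRT}, applied to agents in \cite{Pat}; we include it for completeness. The proof of Lemma \ref{dist} combines strong components, as used by Bencz\'ur and Karger \cite{BK}, with a doubling argument inspired by Hendrickx's bound on the depth at which views differ \cite{He}. Breaking ties by memoryless random shifts is a standard device, cf.\ \cite{MPX}. Section 4 uses the construction of a map with a token \cite{CDK}, which was adapted to indistinguishable tokens in \cite{DP}.

\section{Preliminaries}

We assume without loss of generality that $N\ge8$, and put
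\[
L=\lceil\log_2N\rceil,\qquad K=cN^2L,\qquad D=192N^2,\qquad E=KD/2,
\]
where $c$ is a sufficiently large integer constant. There are $2^{O(N^2L)}$ port-numbered graphs of size at most $N$.

We write $vp$ for the neighbor of $v$ behind port $p$. A {\em path} is coded by the ports of exit and of entry of its edges, and $v\pi$ is the end of the path $\pi$ followed from $v$. Let $M\subseteq V$. The {\em $M$-view} of $v$ consists of all paths $\pi$ that can be followed from $v$, each with a bit saying whether $v\pi\in M$. We write $u\equiv_Mv$ if $u$ and $v$ have the same $M$-view. Given $M$, the {\em color} $\col(v)$ consists of $d(v)$ and of the bit saying whether $v\in M$, and $\sigma(v,p)$ consists of the port of entry at $vp$ and of $\col(vp)$. A relation $\sim$ on $V$ is {\em stable} if $u\sim v$ implies $\col(u)=\col(v)$ and, for each port $p$, $\sigma(u,p)=\sigma(v,p)$ and $up\sim vp$. The following facts are standard, cf.\ \cite{YK}.
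\begin{itemize}
\item[(V1)] Nodes related by a stable relation have the same $M$-view.
\item[(V2)] If $u\equiv_Mv$ and $u\ne v$, then $u\pi\equiv_Mv\pi$ and $u\pi\neq v\pi$ for every path $\pi$ from $u$. Hence all classes of an intersection of relations $\equiv_{M_1},\dots,\equiv_{M_i}$ have the same size.
\item[(V3)] If $u\equiv_Mv$ and $u\equiv_{M'}v$, then $u\equiv_{M\cup M'}v$.
\end{itemize}
We identify agents with their homes and denote the set of homes by $S$. The views and the enhanced views of \cite{DP} are the $\emptyset$-views and the $S$-views. By \cite[Theorem 3.1]{DP}, a configuration is gatherable if and only if it satisfies the following condition.
\begin{itemize}
\item[{\bf G:}] Some two homes have different $\emptyset$-views, and every two homes have different $S$-views.
\end{itemize}

We now describe a form of the Metropolis walk that can be retraced without being stored. The agent has a register $x\in\{0,\dots,N-1\}$, initially 0. A {\em step} with {\em seed} $r\in\{0,\dots,N-1\}$ from a node $v$ has two parts.
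\begin{enumerate}
\item Replace $x$ by $(x+r)\bmod N$.
\item Write $x=p+i\,d(v)$ with $0\le p<d(v)$ and move to $u=vp$, entering by some port $q$. If $q+i\,d(u)<N$, set $x=q+i\,d(u)$. Otherwise move back to $v$ and keep $x$.
\end{enumerate}
A step thus consists of one or two moves. A {\em walk} is a sequence of steps, and it is {\em random} if the seeds are independent and uniform. The second part of a step is an involution on pairs (node, register). Hence a step is undone by repeating its second part and subtracting the seed. An agent at the node reached after $i$ steps of a walk with known seeds can therefore {\em retrace} the walk to its origin, given only $i$ and the register.

In a random walk, the nodes reached after consecutive steps form a Markov chain. In the above notation, its transition probability from $v$ to $u$ is
\[
\gamma(v,p)=\frac1N\,\bigl|\{i\ge0:\ p+i\,d(v)<N,\ q+i\,d(u)<N\}\bigr|=\gamma(u,q).
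\]
With $d=\max(d(u),d(v))$ we have $\gamma(v,p)\ge\lfloor N/d\rfloor/N\ge1/(2d)\ge 1/(2n)$. Every node has at most three neighbors on a given shortest path, so the degrees along such a path sum to at most $3n$. Consequently, the transition probabilities $\gamma_1,\gamma_2,\dots$ along a shortest path satisfy
\begin{equation}\label{res}
\sum_i1/\gamma_i\le12n.
\end{equation}
In a symmetric chain with $n$ states, the commute time between two states is $n$ times their effective resistance, the conductances being the transition probabilities \cite{CRRST}. So all expected hitting times are at most $12n^2$, and with probability at least $1/2$ one of the first $24N^2$ steps ends at a given node.

A {\em trip} is a walk of $24N^2$ steps followed by its retracing. It takes at most $D/2$ rounds. A random walk of $24N^2K$ steps misses a given node with probability at most $2^{-K}$. By the union bound we can fix $24N^2K$ seeds such that, in every graph of size at most $N$ and from every origin, each node is the end of some step. Procedure $\TOUR$ consists of this walk, called its {\em outward part}, followed by its retracing. It takes at most $E$ rounds, and the outward part at most $E/2$.

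Finally, a {\em window of margin $\mu$} consists of $\mu$ idle rounds, a {\em body} padded with idle rounds to a fixed length, and $\mu$ more idle rounds. Suppose that agents start the same sequence of windows less than $\mu$ rounds apart. Then, whenever one of them is in the body of a window, all of them are in that window, and none of them moves in the first round of a window of another one. We use this without further mention.

\section{Known upper bound on the size of the graph}

In this section all agents know a common bound $N\ge n$. Our main result is the following.

\begin{theorem}\label{main}
There is a deterministic algorithm for silent agents with $O(\log N)$ bits of memory that gathers with detection all gatherable configurations, in all graphs of size at most $N$, in time $O(N^4\log^6N)$. Every algorithm gathering all these configurations needs time $\Omega(N^4)$ and $\Omega(\log N)$ bits of memory, even if agents can talk and detection is not required.
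\end{theorem}

The first part strengthens the algorithmic statement of \cite[Theorem 3.1]{DP} in time, memory and communication simultaneously. We begin with the second part.

\begin{lemma}\label{lower}
Let $h\ge4$ and $s=\binom{h-1}2$. For every algorithm there is a gatherable configuration of two agents in a graph of size $n=2h+1$ such that, if the adversary wakes up only the first agent, it does not reach the second in fewer than $s^2$ rounds. If it ever reaches it, then it has $\Omega(n^2)$ states.
\end{lemma}

\begin{proof}
Fix a port numbering and a spanning tree of the clique on $h$ nodes. Assign a bit $x_e$ to each of the $s$ edges outside the tree, and let $x_e=0$ on the tree. The graph $G_x$ has nodes $(v,0)$ and $(v,1)$ for each node $v$ of the clique. Each edge $e=uv$, with a fixed order of its ends, has copies number $i=0,1$, which join $(u,i)$ to $(v,i\oplus x_e)$ and inherit its ports. This graph is connected if $x\ne0$.

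A lone agent starting at a fixed node $(v,0)$ takes the same ports in all graphs $G_x$. For some edge $e$ outside the tree, it traverses copies of $e$ fewer than $s$ times in its first $s^2-1$ rounds. The number of the copy used in each traversal is a linear form in $x$ over the two-element field, so all these forms vanish for some $x\ne0$. Subdivide copy 1 of $e$ in this $G_x$ and put the dormant agent at the new node. It is not reached in fewer than $s^2$ rounds, and {\bf G} holds because the two homes have different degrees.

If the agents ever meet, the triple (state, node, port of entry if any) of the first agent cannot repeat before the meeting. Hence there are at least $(s^2-1)/n^2$ states.
\end{proof}

From now on we assume that the initial configuration satisfies {\bf G}.

\head{Idea of the algorithm.}
The agents elect a leader, which then shows everybody the way to its home. The election consists of at most three tournaments. The agents still competing in a tournament are called {\em contenders}, and all other agents stand still and serve as landmarks. In one trial, all contenders follow the same short walk and hash their observations to one bit. Those with bit 1 then look for those with bit 0, and eliminate the ones they find. By Lemma \ref{dist}, this succeeds with constant probability whenever two contenders see the graph and the landmarks differently. A contender could be misled by taking another contender for a landmark. To deal with this, the moves are slightly shifted in time, so that such an encounter is itself likely to eliminate somebody.

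The winners of a tournament look alike with respect to the positions of the {\em other} agents. This does not make the winner unique, since contenders do not see each other's homes. We therefore select two disjoint sets of winners $A$ and $B$, and then let $B$ compete once more after the agents of $A$ have left their homes. This change of landmarks reveals enough about $A$ to apply condition {\bf G}.

\medskip
We now give the details. Let $\ell=192N^2L^3$, $J=\lceil\log_2(12\ell)\rceil$ and $W=2J+1$. The seeds and the other data mentioned below are common to all agents, and will be fixed in Lemmas \ref{align} and \ref{tour}.

\head{Procedure Tournament.}
All participants start at their homes as contenders. An eliminated agent stays at home unless stated otherwise. The procedure consists of an {\em alignment} followed by at most $2L+3$ executions of the same {\em series}.

The alignment is a window of margin $E$ whose body has $3K$ blocks of $D/2$ rounds. Each block is either {\em active} or {\em passive}. In an active block a contender makes a trip, using the seeds of this block. In a passive block it stays at home, and it is eliminated if it is not alone at the end of some round of the block.

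A series consists of $K$ {\em trials} and a {\em roll call}. Each trial has its own data: seeds for a walk of $\ell$ steps, shifts $\xi_1,\dots,\xi_{2\ell}\in\{0,\dots,J\}$, functions $h_0,\dots,h_{2\ell}$ from observations to $\{0,1\}$, and seeds for a trip. It consists of three windows of margin $D$.
\begin{itemize}
\item {\em Scan.} Each contender follows the walk of $\ell$ steps, making its $j$-th move in round $jW-\xi_j$ of the body. Its observation $o_0$ is the degree of its home. Its observation $o_j$, taken at the end of the round of the $j$-th move, consists of the port of entry, the degree, and the bit saying whether it is alone. The sequence $(o_0,o_1,\dots)$ is its {\em record}, of which it stores only the bit $\bigoplus_jh_j(o_j)$. If a contender is alone at the end of a round of this window, does not move in the next round, and is not alone at the end of it, then it is eliminated and stays where it is until the end of the window.
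\item {\em Return.} All agents that took part in the scan retrace their walks to their homes.
\item {\em Duel.} Contenders with bit 1 make the trip. A contender with bit 0 stays at home, and it is eliminated if it is visited during this window.
\end{itemize}
The roll call is a window of margin $D$ in which the agents eliminated in the current series perform $\TOUR$ and the contenders stay at home. A contender that is not visited during this window is a {\em winner} and does nothing more in the procedure.

\head{Algorithm Silent-Gathering} with parameter $N$.

\noindent Each of Stages 2--9 is a window of margin $E$. Agents not mentioned in a stage stay where they are.
\begin{enumerate}
\item Upon wake-up, each agent performs $\TOUR$ and waits until $2E$ rounds have passed since its wake-up.
\item All agents execute Tournament. Let $A$ be the set of winners.
\item All agents outside $A$ execute Tournament. Let $B$ be the set of winners.
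\item Each agent of $A$ follows the outward part of $\TOUR$. Before every move, including the first, it checks whether it is alone. If it is not, it stops for the rest of the stage.
\item An agent of $B$ that is not alone in the first round of this stage becomes a {\em leader} and performs $\TOUR$. Any other agent of $B$ {\em withdraws} if it is visited in this stage.
\item The agents of $B$ that neither became leaders nor withdrew execute Tournament. The winners become leaders.
\item The agents of $A$ retrace their walks of Stage 4 to their homes.
\item The leader follows the outward part of $\TOUR$, pausing after each step. Let step $i$ end at node $v$ with register $x$, and let $b_1\dots b_k$ be a code, of fixed length $k=O(L)$, of $i$, $x$ and the number of rounds since the wake-up of the leader. Starting with the round of its arrival at $v$, the leader follows the pattern
\[
1110\;(1\,b_1\,0)\;(1\,b_2\,0)\cdots(1\,b_k\,0)\;1,
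\]
where 1 means ending a round at $v$, and 0 means ending it at the neighbor of $v$ behind port 0. Every other agent waits for the first three consecutive rounds of this stage in which it is not alone, and reads the code that follows.
\item The leader retraces its walk. Every other agent retraces the first $i$ steps of $\TOUR$, starting with register $x$, for the values $i,x$ that it has read. All agents declare that gathering is over in the last round of Stage 9 of the leader.
\end{enumerate}
An agent that stopped between the two moves of a step completes this step before retracing.

\medskip
The analysis consists of the following lemmas, the first of which concerns walks only. The {\em $M$-trace} of a walk is the color of its origin followed by the values $\sigma(v,p)$ for its consecutive steps, where $v$ is the node at which the step starts and $p$ is the port of its first move.

\begin{lemma}\label{dist}
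Let $M$ be a set of nodes of a graph of size $n\le N$, and consider two nodes with different $M$-views. The walks from these nodes with the same $\ell$ random seeds have different $M$-traces with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of ordered pairs of nodes with equal colors and different $M$-views. We may assume that the given pair is in $\Omega$. As long as the traces agree, the registers agree, and the pair of current nodes stays in $\Omega$. Indeed, if $\sigma(u,p)=\sigma(v,p)$ and $up\equiv_Mvp$, then going back through the common port of entry gives $u\equiv_Mv$.

We thus get a Markov chain on $\Omega$, killed when the traces first differ. Let $Q$ be its substochastic matrix. If $\sigma(u,p)=\sigma(v,p)$, the chain goes from $(u,v)$ to $(up,vp)$ with probability $\gamma(u,p)=\gamma(v,p)$, and the reverse transition has the same probability. Hence $Q$ is symmetric. The probability $\kappa(u,v)$ of being killed at $(u,v)$ is at least the sum of $\gamma(u,p)$ over the ports with $\sigma(u,p)\ne\sigma(v,p)$.

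Let $1-\lambda$ be the spectral radius of $Q$. We will show that
\begin{equation}\label{gap}
\lambda\ge\frac1{192n^2L^2}.
\end{equation}
This suffices, because the chain then survives $\ell$ steps with probability at most $\sqrt{|\Omega|}\,(1-\lambda)^\ell\le N\exp(-L)\le1/2$.

By the Perron--Frobenius theorem, $1-\lambda$ has a nonnegative eigenvector $F$. Since exchanging the two coordinates preserves $Q$, we may assume that $F(u,v)=F(v,u)$. Normalize $F$ so that $\sum F(u,v)^2=1$, and extend it by 0 outside $\Omega$. For nodes $u,v$ of the same color, let $F_p(u,v)=F(up,vp)$ if $\sigma(u,p)=\sigma(v,p)$, and $F_p(u,v)=0$ otherwise. For $X\subseteq V$ put
\[
e(X)=\sum_{u\in X}\ \sum_{v:\,\col(v)=\col(u)}\ \sum_p\gamma(u,p)\bigl(F(u,v)-F_p(u,v)\bigr)^2 .
\]
Pairs with $u\equiv_Mv$ contribute nothing. Since
\[
\lambda=\langle F,(I-Q)F\rangle=\frac12\sum_{\omega,\omega'\in\Omega}Q(\omega,\omega')\bigl(F(\omega)-F(\omega')\bigr)^2+\sum_{\omega\in\Omega}\kappa(\omega)F(\omega)^2,
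\]
we have $e(V)\le2\lambda$. Let $\delta=\sqrt{24n\lambda}$.

For disjoint $X,Y\subseteq V$ let $w(X,Y)=\bigl(\sum_{u\in X,v\in Y}F(u,v)^2\bigr)^{1/2}$. For $\rho>0$, call a nonempty set $C\subseteq V$ {\em $\rho$-strong} if $w(X,C\setminus X)\ge\rho$ for all nonempty proper subsets $X$ of $C$. Singletons are $\rho$-strong, and all nodes of a $\rho$-strong set have the same color. The union of two intersecting $\rho$-strong sets is $\rho$-strong, as any bipartition of the union splits one of them. So the maximal $\rho$-strong sets form a partition $\Pi_\rho$ of $V$, which gets coarser as $\rho$ decreases. Let $s(\rho)$ be the size of its largest class.

Let $\rho^*=(2n)^{-1/2}$. Some $\rho^*$-strong set $C^*$ has at least two nodes. Otherwise we could split $V$ into singletons by $n-1$ successive bipartitions with $w<\rho^*$, which would give $\sum F(u,v)^2<2(n-1)/(2n)<1$. The set $C^*$ contains a pair on which $F$ is positive, and hence two nodes with different $M$-views.

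\head{Claim 1.} Let $C$ be $\rho$-strong, where $\rho>\delta$, and let $p$ be a port at its nodes. Then $\sigma(u,p)$, and hence $\gamma=\gamma(u,p)$, is the same for all $u\in C$. The set $Cp=\{up:u\in C\}$ has size $|C|$, and each of its nonempty proper subsets $Y$ satisfies
\[
w(Y,Cp\setminus Y)\ \ge\ \rho-\sqrt{e(Y)/\gamma}\ \ge\ \rho-\delta .
\]

Suppose that the nodes with a given value of $\sigma(\cdot,p)$ form a nonempty proper subset $X$ of $C$. Then $F_p$ vanishes on $X\times(C\setminus X)$, so $2\lambda\ge e(X)\ge\rho^2/(2n)$, contrary to $\rho>\delta$. Hence $\sigma(\cdot,p)$ is constant on $C$, and the common port of entry $q$ maps $Cp$ bijectively back onto $C$. Consider the restrictions of $F$ and $F_q$ to $Y\times(Cp\setminus Y)$ as Euclidean vectors. The first has norm $w(Y,Cp\setminus Y)$, the second has norm $w(Yq,C\setminus Yq)\ge\rho$, and their squared distance is at most $e(Y)/\gamma\le4n\lambda\le\delta^2$. The claim follows from the triangle inequality. \finclaim

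The next claim shows that a strong set can be carried across the whole graph at a total loss of only $\delta$.

\head{Claim 2.} Let $\rho>2\delta$ and $s=s(\rho)$. If $s(\rho-2\delta)<2s$, then all classes of $\Pi_{\rho-\delta}$ have size at least $s$.

Call a set {\em large} if its size is at least $s$. Take a shortest path $v_0,v_1,\dots,v_k$ from a node of a large class of $\Pi_\rho$ to an arbitrary node, and let $v_i=v_{i-1}p_i$ and $\gamma_i=\gamma(v_{i-1},p_i)$. We construct numbers $\rho=\rho_0\ge\rho_1\ge\dots\ge\rho_k\ge\rho-\delta$ such that $v_i$ belongs to the union $H_i$ of the large classes of $\Pi_{\rho_i}$. This will prove the claim. Note that the sets $H_i$ increase with $i$.

Given $\rho_{i-1}$, let $C$ be the class of $v_{i-1}$ in $\Pi_{\rho_{i-1}}$. By Claim 1, the set $C'=Cp_i$ is large and $(\rho-2\delta)$-strong. It meets at most one large class of $\Pi_{\rho_{i-1}}$, because its union with two of them would be a $(\rho-2\delta)$-strong set of size at least $2s$. Let $C''$ be this class, or the empty set if there is none. Put
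\[
Y_i=C'\setminus C''=C'\setminus H_{i-1},\qquad \rho_i=\rho_{i-1}-\sqrt{e(Y_i)/\gamma_i}>0 .
\]
The set $C'\cup C''$ is $\rho_i$-strong. Indeed, a bipartition that splits $C''$ has $w\ge\rho_{i-1}$. Any other bipartition has a side that is contained in $Y_i$ and is a proper subset of $C'$, so Claim 1 applies to it. Therefore $v_i\in H_i$ and $Y_i\subseteq H_i\setminus H_{i-1}$. In particular, $Y_1,\dots,Y_i$ are pairwise disjoint. By the Cauchy--Schwarz inequality and (\ref{res}),
\[
\rho-\rho_i\le\Bigl(\sum_{j\le i}e(Y_j)\Bigr)^{1/2}\Bigl(\sum_{j\le i}1/\gamma_j\Bigr)^{1/2}\le\sqrt{2\lambda\cdot12n}=\delta ,
\]
which completes the inductive step. \finclaim

\head{Claim 3.} If $2\delta<\rho\le\rho^*$, then $s(\rho-2\delta)\ge2s(\rho)$.

Suppose not. By Claim 2, no class of $\Pi_{\rho-2\delta}$ is big enough to contain two classes of $\Pi_{\rho-\delta}$, so these two partitions are equal. By Claim 1, for each class $C$ and each port $p$, the value $\sigma(\cdot,p)$ is constant on $C$, and $Cp$ is $(\rho-2\delta)$-strong, hence contained in one class. So the partition is stable. One of its classes contains $C^*$, which contradicts (V1). \finclaim

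If $\rho^*>2L\delta$, then $L$ applications of Claim 3 give $s(\rho^*-2L\delta)\ge2^{L+1}>n$, which is impossible. Hence $\rho^*\le2L\delta$, and this is (\ref{gap}).
\end{proof}

In the next three lemmas we consider a {\em proper} execution of Tournament: there is at least one participant, the participants start less than $E$ rounds apart, and all other agents stand still, away from the homes of the participants. Every elimination is caused by a visiting contender that is not itself eliminated in that round. Hence the set of contenders never becomes empty.

\begin{lemma}\label{align}
The data of the alignment can be chosen so that, in every proper execution, any two contenders that survive it started less than $D$ rounds apart.
\end{lemma}

\begin{proof}
Make each block active with probability $1/2$ and give it random seeds, all independently. Fix a graph, two homes $a,b$, and a delay $\Delta$ of $a$ with respect to $b$, where $D\le|\Delta|<E$. Let $g=\lfloor2\Delta/D\rfloor$. For $K<i\le2K$, the numbers $i$, $i+g$, $i+g+1$ are distinct indices of blocks, and block $i$ of $a$ takes place within blocks $i+g$ and $i+g+1$ of $b$. Each of these $K$ triples intersects at most six others, so at least $K/7$ of them are pairwise disjoint.

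Call a triple {\em good} if block $i$ is active, its trip from $a$ visits $b$, and the two other blocks are passive. This has probability at least $1/16$. So no triple is good with probability at most $(15/16)^{K/7}$. There are $2^{O(N^2L)}$ choices of the graph and of $a,b,\Delta$. Hence, for large $c$, some data provide a good triple for every choice. If there is a good triple, $a$ and $b$ cannot both survive.
\end{proof}

Thus margins $D$ are sufficient after the alignment. At the beginning of a trial, let $M$ be the set of nodes occupied by all agents other than the current contenders. It contains no home of a contender. We call the set of contenders {\em settled} if all its members have the same $M$-view.

Choose the data of a trial at random as follows, with all choices independent. The seeds and the values of the functions $h_j$ are uniform, and $\xi_j=\min(\Gamma_j,J)$, where $\Pr[\Gamma_j=i]=2^{-i-1}$ for $i=0,1,\dots$

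\begin{lemma}\label{trial}
If the set of contenders is not settled, then a trial with random data eliminates some contender with probability at least $1/32$.
\end{lemma}

\begin{proof}
Call the scan {\em useful} if it eliminates a contender or gives different records to two contenders. It is enough to show that the scan is useful with probability at least $1/8$. Indeed, two different records give different bits with probability $1/2$, and then the contender with bit 1 visits the other one in the duel with probability at least $1/2$.

Given the seeds, a complete record determines the $\emptyset$-trace. So if two contenders have different $\emptyset$-views, we are done by Lemma \ref{dist}. Assume that all contenders have the same $\emptyset$-view. Then their walks use the same ports, and by (V2) their $j$-th moves lead to distinct nodes, for each $j$. By Lemma \ref{dist}, with probability at least $1/2$ there is an index $j^*$ such that move $j^*$ leads some contender $a$ into $M$ and some contender $a'$ to a node $z\notin M$. Fix such seeds. We show that the scan is useful with probability at least $1/4$ over the shifts.

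A {\em visit} is a pair $(b,j)$ such that the $j$-th move of the walk of contender $b$ leads to $z$. Distinct visits have distinct indices $j$, and hence independent shifts. The {\em nominal time} $\tau$ of the visit is the global number of round $jW$ of the body of the scan of $b$. Unless $b$ is eliminated earlier, it arrives in round $\tau-\xi_j\in[\tau-J,\tau]$, and it is still at $z$ at the end of round $\tau+J$, since $W=2J+1$. Number the visits so that their nominal times satisfy $\tau_1\le\tau_2\le\cdots$.

\head{Claim 1.} Suppose that the scan eliminates nobody, and that the first $k$ arrivals at $z$ occur in distinct rounds, strictly before all other arrivals. Then each of these $k$ visitors is alone throughout its visit.

An agent that is alone at $z$ remains alone until it leaves, since otherwise it would be eliminated. This applies to the contender whose home is $z$, if there is one. So the first visitor is alone upon arrival, and hence until it leaves. The claim follows by induction. \finclaim

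\noindent{\em Case 1.} $\tau_{i+1}>\tau_i+J$ for all $i$.\\
All arrivals occur in distinct rounds. If nobody is eliminated, then by Claim 1 agent $a'$ is alone after move $j^*$, while $a$ is not. So the scan is useful for all shifts.

\smallskip
\noindent{\em Case 2.} There is a smallest $i$ such that $\tau_{i+1}\le\tau_i+J$.\\
Visits $1,\dots,i-1$ begin in distinct rounds, strictly before all others. Let $\cal U$ be the event that, among the visits $i,i+1,\dots$, exactly one minimizes $\tau-\xi_j$. Suppose that $\cal U$ holds and nobody is eliminated. By Claim 1, this visitor is alone from its arrival until the end of round $\tau_i+J$. But at least one of the visits $i,i+1$ is a different visit, and it begins in this period, a contradiction. So $\cal U$ forces an elimination.

It remains to bound $\Pr[{\cal U}]$. First replace each $\xi_j$ by $\Gamma_j$. Given an outcome with a tie for the minimum, increase $\Gamma_j$ by 1 for the first of the tied visits. This maps outcomes with a tie injectively to outcomes without one, and halves their probability. Hence the minimum is unique with probability at least $1/3$. The probability that $\xi_j\ne\Gamma_j$ for some $j$ is at most $2\ell\cdot2^{-J-1}\le1/12$. Thus $\Pr[{\cal U}]\ge1/4$.
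\end{proof}

\begin{lemma}\label{tour}
The data of the series can be chosen so that every proper execution of Tournament ends with all participants at home and with a nonempty settled set of winners. The procedure takes $O(N^4L^6)$ rounds.
\end{lemma}

\begin{proof}
We use two claims.

\head{Claim 1.} The data can be chosen so that, in every execution of the series, some trial begins with a settled set.

An execution is determined by the data, the graph, the set of contenders, the set $M$, and the relative starting times, which are smaller than $D$. Apart from the data, there are $2^{O(N^2L)}$ possibilities. Fix one of them, and choose the data of the trials independently at random. Let $X_k$ be the number of trials among the first $k$ that eliminate somebody. Let $Z_k=2^{-X_k}$ if none of the first $k$ trials begins with a settled set, and $Z_k=0$ otherwise. Lemma \ref{trial} gives $\mathbb E[Z_{k+1}]\le\frac{63}{64}\mathbb E[Z_k]$. Since $X_K\le N$, we get $\Pr[Z_K>0]\le2^N(63/64)^K$. For large $c$, the claim follows by the union bound. \finclaim

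\head{Claim 2.} At most $L+1$ different settled sets occur in one execution of Tournament.

Let $C_1\supsetneq C_2\supsetneq\cdots$ be these sets, let $M_1,M_2,\dots$ be the corresponding sets $M$, and let $\theta_i$ be the intersection of $\equiv_{M_1},\dots,\equiv_{M_i}$. The set $C_i$ lies in one class of $\theta_i$. It does not lie in one class of $\theta_{i+1}$, because $M_{i+1}$ contains $C_i\setminus C_{i+1}$ and is disjoint from $C_{i+1}$. By (V2), the common size of the classes at least halves from $\theta_i$ to $\theta_{i+1}$. This can happen at most $L$ times. \finclaim

In a roll call, all contenders are visited if the series eliminated somebody, and none of them is visited otherwise. If all $2L+3$ series eliminated somebody, Claim 1 applied to the odd-numbered ones would give $L+2$ different settled sets, contrary to Claim 2. So there is a first series that eliminates nobody. Its set of contenders is settled by Claim 1, and it is the set of winners.

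A trial takes $O(\ell W)=O(N^2L^4)$ rounds, a series takes $O(N^4L^5)$ rounds, and the alignment takes $O(E)$ rounds. This gives the time bound.
\end{proof}

\begin{lemma}\label{leader}
After Stage 6 of Algorithm Silent-Gathering there is exactly one leader.
\end{lemma}

\begin{proof}
The first agent to wake up visits all nodes within $E/2$ rounds. So all agents start less than $E$ rounds apart, and the tournaments of Stages 2 and 3 are proper provided that they have participants. By Lemma \ref{tour}, $A$ is nonempty and its members have the same $(S\setminus A)$-view. The first part of {\bf G} gives $A\ne S$. Hence $B$ is nonempty, disjoint from $A$, and its members have the same $(S\setminus B)$-view. Since $S=(S\setminus A)\cup(S\setminus B)$, fact (V3) and the second part of {\bf G} imply:
\begin{quote}
$(*)$\quad No two homes have both the same $(S\setminus A)$-view and the same $(S\setminus B)$-view.
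\end{quote}
Let $X$ be the set of nodes at which the agents of $A$ stop in Stage 4. If an agent stops because of another agent of $A$, the latter does not move any more either. So every agent of $A$ stops in $S\setminus A$ or together with another agent of $A$. Hence $|X\cap A|\le|A|/2$, and there is a node $a\in A\setminus X$.

\smallskip
\noindent{\em Case 1.} $X\cap B\ne\emptyset$.\\
The walks of all agents of $A$ first reach $S\setminus A$ by the same path. By (V2), all nodes of $X\cap(S\setminus A)$ therefore have the same $(S\setminus A)$-view. By $(*)$ we get $|X\cap B|=1$. So exactly one agent becomes a leader in Stage 5. It visits all other agents of $B$, which withdraw, and nobody takes part in Stage 6.

\smallskip
\noindent{\em Case 2.} $X\cap B=\emptyset$.\\
Nothing happens in Stage 5, and the tournament of Stage 6 is proper. Its winners form a nonempty set $C\subseteq B$ and have the same $M$-view, where $M=X\cup(S\setminus(A\cup C))$. Suppose that $b,b'\in C$ are distinct. Take a path $\pi$ with $b\pi=a$ and let $a'=b'\pi$. By (V2) we have $a'\ne a$, $a'\equiv_{S\setminus B}a$ and $a'\equiv_Ma$. Since $a\in S\setminus B$ and $a\notin M$, also $a'\in S\setminus B$ and $a'\notin M$. This forces $a'\in A$. Then $a$ and $a'$ contradict $(*)$. Hence $|C|=1$.
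\end{proof}

\begin{lemma}\label{final}
Algorithm Silent-Gathering accomplishes gathering with detection in $O(N^4L^6)$ rounds, and can be executed by silent agents with $O(L)$ bits of memory.
\end{lemma}

\begin{proof}
After Stage 7 all agents are at home, and in Stage 8 only the leader moves. It ends three consecutive rounds at the home of another agent only at the beginning of a pattern executed at that home. Every node is the end of some step. So every other agent reads a correct pair $(i,x)$ for its home, and learns the clock of the leader. In Stage 9 all agents therefore reach the home of the leader before the leader's window ends, and they declare in the same round.

Stage 8 takes $O(EL)$ rounds, and each other stage takes $O(E)$ rounds plus at most one tournament. The time bound follows from Lemma \ref{tour}. An agent stores a constant number of counters bounded by a polynomial in $N$, its register, a port, a constant number of flags, the bit of the current trial, and one code of Stage 8. The only information about other agents that it ever uses is whether it is alone.
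\end{proof}

Theorem \ref{main} follows from Lemmas \ref{lower} and \ref{final}.

\section{Unknown upper bound on the size of the graph}

We now assume that the agents know nothing about $n$. We first show that the bit available to silent agents is no longer enough. The construction is a variant of the one used in \cite{DP} to rule out detection.

\begin{theorem}\label{no}
No algorithm for silent agents gathers all gatherable configurations in all graphs, even without detection and with unlimited memory.
\end{theorem}

\begin{proof}
Let $G_m$ be the ring $v_0,\dots,v_{3m-1}$, with port 0 leading clockwise and port 1 counterclockwise, and with a leaf attached to each node $v_{3i}$. Place agents at all nodes $v_{3i}$ and $v_{3i+1}$. Let $G'_m$ be obtained by attaching a second leaf to $v_0$. The configuration in $G_1$ satisfies {\bf G}, as its two homes have different degrees. So does the configuration in $G'_m$: it has only one node of degree 4, so by (V2) all its nodes have different $\emptyset$-views.

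Suppose that an algorithm exists, and wake up all agents simultaneously. For some $t$, the two agents in $G_1$ are together at the end of round $t$ and never move again. In every round, each node of $G_m$ holds agents in the same states as the corresponding node of $G_1$. By induction on $r$, the same is true in $G'_m$ at the end of round $r$ for all nodes of $G_m$ at distance greater than $r$ from $v_0$. So, for large $m$, at the end of round $t$ two different nodes of $G'_m$ each hold a pair of agents in the same states as the pair in $G_1$. An agent of such a pair senses that it is not alone, whoever else comes to its node. By induction, both pairs behave forever as in $G_1$. Hence they never move and never meet each other.
\end{proof}

In the rest of this section agents can talk and have unlimited memory, as in \cite{DP}.

\head{Idea of the algorithm.}
Agents run Algorithm Silent-Gathering with growing guesses of the size. If the guess is too small, several groups may be formed. Each group therefore draws a map and patrols it, and a larger guess is started if it meets anybody who is not in an exact copy of this group, formed in the same round. If no copy objects, the maps of the copies together cover the graph, and condition {\bf G} implies that there is only one copy. Since all copies work simultaneously, no time is lost waiting for an objection to travel across the graph.

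\head{Algorithm Fast-Gathering.}
Let $N_j=8^j$, $P_j=c_1jN_j^4$ and $U_j=c_2j^5P_j$. The integer constants $c_1$ and $c_2\ge3$ are such that, with parameter $N_j$, each of the procedures $\TOUR$ and $\MAP$ (described below) takes at most $P_j$ rounds, and Algorithm Silent-Gathering takes at most $U_j$ rounds in graphs of size at most $N_j$.

Agents work in phases. A dormant agent is in phase 0, and it begins phase 1 if the adversary wakes it up. An agent that {\em fails} in phase $j$ immediately begins phase $j+1$. An agent that meets agents in higher phases abandons whatever it is doing and begins the highest of these phases. A {\em resting} agent stays idle until such a meeting occurs. Phase $j$ consists of the following parts, all with parameter $N_j$.
\begin{enumerate}
\item Go home, by reversing all moves made since the last completed Part 1 (or since wake-up). This part is padded to $U_j$ rounds.
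\item For $2U_j$ rounds repeat $\TOUR$, padding each execution to $P_j$ rounds.
\item Wait for $4U_j$ rounds, or until visited by an agent that is in Part 4 of phase $j$.
\item Execute Algorithm Silent-Gathering as if just woken up. Fail if an instruction is undefined or if no declaration is reached within $U_j$ rounds. The agents of phase $j$ that reach it in the same round at the same node form a {\em group}. Fail if the group has one member.

Each member knows a path from this node to its home. The member with the lexicographically first path is the {\em explorer}. The others rest and form the {\em token}. All members store the set $R$ of these paths and count the age of the group. Groups with the same phase, age and set $R$ are {\em twins}; in particular, a group is its own twin.
\item The explorer executes $\MAP$, padded to $P_j$ rounds, and gives the resulting map to its token.
\item For $10U_j$ rounds the explorer repeats the moves of Part 5. Each repetition, called a {\em patrol}, takes $P_j$ rounds. The explorer fails if it meets an agent that is not in a twin group, or the token of a twin that does not hold the same map. If it has not failed, it then rests with its token.
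\end{enumerate}

It remains to describe $\MAP$. Let $z$ be the node of the token, and let $M$ be the set of nodes holding tokens of twins, which the explorer recognizes on arrival. The explorer maintains a set $\cT$ of paths from $z$, initially containing the empty path. For each $\alpha\in\cT$ it records the color of $z\alpha$ with respect to $M$. For each port $p$ at $z\alpha$ it records the port of entry at $(z\alpha)p$ and a path $\beta\in\cT$ such that
\begin{equation}\label{close}
(z\alpha)p=z'\beta\quad\mbox{for some node $z'\in M$ that it has visited.}
\end{equation}
To find $\beta$, it tries to follow each path of $\cT$ backwards from $(z\alpha)p$, checks whether all ports match and the end is in $M$, and comes back. If no path passes this test, it adds to $\cT$ the extension of $\alpha$ through port $p$ and takes it as $\beta$, with $z'=z$. It fails if $|\cT|>N_j$ or if it sees a degree larger than $N_j$. When all paths of $\cT$ have been processed, it returns to $z$. The {\em map} is $\cT$ together with the recorded data. There are at most $N_j^3$ tests, each of $O(N_j)$ moves, so the procedure takes $O(N_j^4)$ rounds.

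\medskip
Call an agent {\em busy} if it is neither dormant nor resting. In phase $i$ an agent is busy during one interval of at most $19U_i$ rounds. As $U_{i+1}\ge8^4U_i$, it is busy for fewer than $U_j$ rounds in all phases below $j$ together. In particular, Part 1 fits in $U_j$ rounds. We will use the following observation, which holds because $U_j/P_j>2j$.
\begin{quote}
$(**)$\quad Among $(k+1)U_j/P_j$ consecutive periods of $P_j$ rounds, some period is disjoint from any given family of at most $j$ intervals of total length at most $kU_j$.
\end{quote}
Let $j^*$ be the smallest $j\ge1$ with $N_j\ge n$.

\begin{lemma}\label{top}
No agent fails in phase $j^*$.
\end{lemma}

\begin{proof}
Let $U=U_{j^*}$, and let $a$ be an agent that begins phase $j^*$ first, in round $t$. The first agent to begin Part 4 of this phase must have waited for the whole of Part 3. So nobody begins Part 4, or a higher phase, before round $t+7U$.

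Suppose that some agent has not begun phase $j^*$ by round $t+3U$. By $(**)$ with $k=1$, it stands still during one of the executions of $\TOUR$ by $a$ in Part 2. Since $N_{j^*}\ge n$, it is visited by $a$ and begins phase $j^*$, a contradiction. Hence all agents are waiting at home in Part 3 by round $t+6U$.

Part 4 is thus a legal execution of Algorithm Silent-Gathering, in which the end of the waiting time acts as a wake-up by the adversary. By Lemma \ref{final}, all agents form a single group. As there is only one token, the paths of $\cT$ lead to distinct nodes, and $|\cT|\le n$. So the explorer fails neither in Part 5 nor in Part 6.
\end{proof}

\begin{lemma}\label{progress}
Let $t$ be the first round in which some agent begins phase $j\ge1$. By round $t+20U_j$, either some agent has begun phase $j+1$, or all agents rest forever at one node.
\end{lemma}

\begin{proof}
Suppose that nobody begins phase $j+1$ by round $t+20U_j$. Then no agent leaves phase $j$ until that round. An agent that began phase $j$ in round $t$ joins a group $g$ by round $t+8U_j$. All twins of $g$ are formed in the same round, at distinct nodes, and their explorers complete Parts 5 and 6 simultaneously by round $t+19U_j$. Let $M$ be the set of the nodes of their tokens. It is enough to show that these groups contain all agents and that $|M|=1$.

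\head{Claim 1.} During each patrol, every node is visited by the explorer of some twin of $g$. All nodes of $M$ have the same $M$-view.

Let $Z\subseteq M$ consist of the nodes whose token holds the same map as that of $g$, and let $\cT$ be the set of paths of this map. Since nobody fails in Part 6, for $z\in Z$ the node $z'$ in (\ref{close}) also belongs to $Z$. Thus the set $\{z\alpha:z\in Z,\ \alpha\in\cT\}$ is closed under taking neighbors, and so it equals $V$. This proves the first statement, which in turn gives $Z=M$, as each node of $M$ is visited from a node of $Z$. By (\ref{close}) and the equality of the maps, the relation $\{(z_1\alpha,z_2\alpha):z_1,z_2\in M,\ \alpha\in\cT\}$ is stable. The second statement follows from (V1). \finclaim

\head{Claim 2.} Every agent belongs to a twin of $g$.

Suppose that agent $a$ does not. The time when it is busy in lower phases or in Parts 1--4 of phase $j$ consists of at most $j$ intervals of total length at most $9U_j$. By $(**)$, some patrol is disjoint from these intervals. Throughout this patrol, either $a$ stands still, or it belongs to a group of phase $j$ that is not a twin of $g$ and whose token stands still. By Claim 1, some explorer of a twin of $g$ meets $a$ or this token, and fails. This is a contradiction. \finclaim

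By Claim 2 we have $S=\{z\pi:z\in M,\ \pi\in R\}$, where $R$ is the set of paths stored by $g$. So a node is a home if and only if some path of $R$, followed backwards from it, ends in $M$. It follows that nodes with equal $M$-views have equal $S$-views. If $z_1,z_2\in M$ were distinct, then by Claim 1 and (V2) the nodes $z_1\pi$ and $z_2\pi$, for $\pi\in R$, would be distinct homes with the same $S$-view. This contradicts {\bf G}. Hence $|M|=1$.
\end{proof}

By Lemmas \ref{top} and \ref{progress}, all agents rest forever at one node after at most $\sum_{j\le j^*}20U_j=O(U_{j^*})$ rounds, and $N_{j^*}\le8n$. Together with Lemma \ref{lower}, this gives the following result.

\begin{theorem}\label{second}
Algorithm Fast-Gathering gathers all gatherable configurations of talking agents, without any knowledge of the graph, in time $O(n^4\log^6n)$. Every algorithm for this task needs time $\Omega(n^4)$ in some graphs of size at most $n$.
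\end{theorem}

\section{Consequences for leader election}

In leader election, as defined in \cite{DP}, there must be a round in which one agent outputs 1 and all others output 0. It is shown there that this is possible exactly for the configurations satisfying {\bf G}, and that no single algorithm handles all of them without a bound on the size of the graph.

Algorithm Silent-Gathering solves this problem at no extra cost: in the round of the declaration, the leader given by Lemma \ref{leader} outputs 1 and all other agents output 0. Conversely, in the configuration of Lemma \ref{lower} the second agent cannot output anything before the first one reaches it. We obtain the following corollary.

\begin{corollary}
If a bound $N$ on the size of the graph is known, then silent anonymous agents with $O(\log N)$ bits of memory can elect a leader in time $O(N^4\log^6N)$, from every configuration for which leader election is possible. Every algorithm that elects a leader in all these configurations needs time $\Omega(N^4)$ and $\Omega(\log N)$ bits of memory, even if agents can talk.
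\end{corollary}

\end{document}
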